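\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\ind}{ind}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Monotonicity of Steklov eigenvalues by inertia]{Monotonicity of Steklov eigenvalues on graphs and the law of inertia}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we derive the monotonicity theorem of Yu-Yu [arXiv:2112.12885] for Steklov eigenvalues on weighted graphs from one inequality between quadratic forms and Sylvester's law of inertia. The same inequality gives shorter proofs of their rigidity theorems, two of them under weaker assumptions.
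\end{abstract}
\maketitle

\section{Introduction}
The Steklov operator sends the boundary values of a harmonic function to its normal derivative. On graphs, its spectrum has been studied since the works of Hua-Huang-Wang \cite{HHW} and Hassannezhad-Miclo \cite{HM}. Using Steklov flows, He and Hua \cite{HH} proved that the first positive Steklov eigenvalue of a tree, with the leaves as boundary, cannot increase when the tree grows. They asked whether this persists for higher eigenvalues and for more general graphs. C. Yu and Y. Yu \cite{YY} answered both questions with a single theorem, whose proof we simplify here.

The theorem involves the following notions.
\begin{defn}
A weighted graph with boundary $(G,B,m,w)$ consists of a simple graph $G$, a set $B\subset V(G)$, and positive functions $m$ on $V(G)$ and $w$ on $E(G)$. We write $\Omega=V(G)\setminus B$ and $m(A)=\sum_{x\in A}m_x$. Subgraphs inherit $m$ and $w$. Throughout, graphs with boundary are finite and connected, and $B\neq\emptyset$.
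\end{defn}
The Steklov eigenvalues of such a graph (see Section \ref{sec-pre}) are written $0=\sigma_1(G)<\sigma_2(G)\leq\cdots\leq\sigma_{|B|}(G)$.
\begin{defn}[\cite{YY}]
Let $G$ be a connected subgraph of a connected graph $\wt G$. We call $\wt G$ a comb over $G$ if removing $E(G)$ from $\wt G$ leaves exactly $|V(G)|$ components. Since $\wt G$ is connected, each component contains a vertex of $G$, and hence exactly one. The component $\wt G_x$ containing $x\in V(G)$ is the tooth at $x$. If $\wt G$ has boundary $\wt B$, we put $\wt B_x=\wt B\cap V(\wt G_x)$.
\end{defn}

\begin{thm}[{\cite[Theorem 1.1]{YY}}]\label{thm-main}
Let the weighted graph with boundary $(\wt G,\wt B,m,w)$ be a comb over $G$, and give $G$ a boundary $B$ such that $m(\wt B_x)\geq m_x$ for all $x\in B$. Then
\begin{equation}\label{eq-main}
\sigma_i(\wt G)\leq\sigma_i(G),\qquad i=1,2,\cdots,|B|.
\end{equation}
\end{thm}

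The only earlier proof known to us is that of \cite{YY}. It fixes an eigenbasis on each graph, solves a linear system for each $i$ to obtain a test function, extends this function constantly along the teeth, and estimates its Rayleigh quotient by the min-max principle. We keep the constant extension, which is the idea of \cite{YY}, but apply it to all functions at once. It does not increase the quadratic form
$$Q_t(f)=\ip{df,df}_G-t\ip{f,f}_B\qquad(t\geq0),$$
and the index of this form counts the Steklov eigenvalues below $t$. That is the whole proof. It involves no choice of test function, no orthogonality conditions and no quotients.

The original proof is already short, so the saving for Theorem \ref{thm-main} alone is modest. A dimension count remains inside the law of inertia, and the Dirichlet principle, used tacitly in \cite{YY}, becomes the identity \eqref{eq-split}. Both are proved below. Counting eigenvalues by an index is also a classical device. Our Lemma \ref{lem-index} is a case of Haynsworth's inertia formula \cite{Ha}, and a discrete form of the Steklov-Robin duality of Friedlander \cite{Fr} and Arendt-Mazzeo \cite{AM}. For a recent use of inertia in the study of nodal domains on graphs, see Lin \cite{Li}.

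The saving is larger for the rigidity of \eqref{eq-main}. In the next four theorems we keep the assumptions of Theorem \ref{thm-main} and suppose that $|B|\geq2$. Let
$$S=\{x\in V(G)\ |\ \wt B_x\neq B\cap\{x\}\}$$
be the set of vertices whose teeth change the boundary. Equality at any positive eigenvalue forces eigenfunctions to vanish there.

\begin{thm}\label{thm-equality}
Let $t>0$. If $\sigma_i(\wt G)=\sigma_i(G)=t$ for $k$ values of $i$, then $G$ has $k$ linearly independent eigenfunctions for $t$ that vanish on $S$.
\end{thm}

We then recover the rigidity theorems of \cite{YY}. Let $Z$ be the common zero set of the eigenfunctions of $G$ with positive eigenvalue, and $Z_1$ that of the eigenfunctions for $\sigma_2(G)$. The boundary values of the former span the functions of mean zero on $B$, so $Z\subset\Omega$. We write $\lambda(z)$ for the first Steklov eigenvalue of $\wt G_z$ with a Dirichlet condition at $z$; see \eqref{eq-lambda}.

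\begin{thm}[{\cite[Theorems 1.2 and 1.3]{YY}}]\label{thm-all}
Equality holds in \eqref{eq-main} for every $i$ if and only if
\begin{enumerate}
\item $S\subset Z$, and
\item $\ip{dv,dv}_{\wt G}\geq\sigma_{|B|}(G)\ip{v,v}_{\wt B}$ whenever $v\in\R^{V(\wt G)}$ is constant on $B$ and $\ip{v,1}_{\wt B}=0$.
\end{enumerate}
In that case $\lambda(z)\geq\sigma_{|B|}(G)$ for all $z\in Z$. When $Z=\emptyset$, the two conditions together amount to $\wt B=B$.
\end{thm}

\begin{thm}[{cf. \cite[Theorem 1.4]{YY}}]\label{thm-first}
If $\sigma_2(\wt G)=\sigma_2(G)$, then $S\subset Z_1$, and $\lambda(z)\geq\sigma_2(G)$ for all $z\in Z_1$.
\end{thm}

\begin{thm}[{cf. \cite[Theorem 1.5]{YY}}]\label{thm-wedge}
Suppose that $(G,B)$ consists of $r\geq2$ copies of a weighted graph with boundary $(\Gamma,\Sigma)$ glued at an interior vertex $z$, and that $S\subset\{z\}$. Then $\sigma_2(\wt G)=\sigma_2(G)$ exactly when $\lambda(z)\geq\sigma_2(G)$.
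\end{thm}

In \cite{YY}, Theorem \ref{thm-first} carries the extra assumption $Z_1\subset\Omega$, and Theorem \ref{thm-wedge} is stated for the unit weight and trivial teeth over $B$. Our proofs dispense with three tools used there: the inductive construction of common eigenfunctions, the positivity lemma \cite[Lemma 3.1]{YY}, and the theorem on doubled graphs \cite[Theorem 4.1]{YY}.

Section \ref{sec-pre} fixes notation and computes the index of $Q_t$. Theorems \ref{thm-main}--\ref{thm-all} are proved in Section \ref{sec-mono}, and Theorems \ref{thm-first} and \ref{thm-wedge} in Section \ref{sec-first}.

\section{Preliminaries}\label{sec-pre}
In this section, we recall the Steklov operator and express its eigenvalue count as an index. For $f,g\in\R^{V(G)}$ and $A\subset V(G)$, put
\begin{gather*}
\ip{f,g}_A=\sum_{x\in A}f(x)g(x)m_x,\qquad \Delta f(x)=\frac1{m_x}\sum_{y\sim x}(f(y)-f(x))w_{xy},\\
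\ip{df,dg}_G=\sum_{\{x,y\}\in E(G)}(f(x)-f(y))(g(x)-g(y))w_{xy}.
\end{gather*}
Summation by parts gives $\ip{df,dg}_G=-\ip{\Delta f,g}_{V(G)}$. Each $u\in\R^B$ has a unique extension $\wh u$ to $V(G)$ with $\Delta\wh u=0$ on $\Omega$, because a solution of the homogeneous problem has zero energy and so vanishes. The Steklov operator is $\Lambda u=-(\Delta\wh u)|_B$. It satisfies
\begin{equation}\label{eq-Green}
\ip{d\wh u,dg}_G=\ip{\Lambda u,g}_B\qquad\text{for all }g\in\R^{V(G)}.
\end{equation}
Thus $\Lambda$ is self-adjoint and nonnegative, and its kernel consists of the constants. Its eigenvalues are the $\sigma_i(G)$. By eigenfunctions of $G$ we mean the extensions $\wh u$ of its eigenvectors.

The index $\ind Q$ of a real quadratic form $Q$ is the largest dimension of a subspace on which $Q$ is negative definite. Sylvester's law of inertia says that $\ind Q$ equals the number $k$ of negative coefficients in any diagonalization of $Q$. Indeed, $Q$ is negative definite on a coordinate subspace of dimension $k$, and nonnegative on one of codimension $k$, which meets every subspace of dimension $k+1$ nontrivially.

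\begin{lem}\label{lem-index}
The index of $Q_t(f)=\ip{df,df}_G-t\ip{f,f}_B$ on $\R^{V(G)}$ is the number of $j$ with $\sigma_j(G)<t$.
\end{lem}
\begin{proof}
Every $f$ is uniquely $\wh u+h$ with $u\in\R^B$ and $h|_B=0$. By \eqref{eq-Green},
\begin{equation}\label{eq-split}
Q_t(\wh u+h)=\ip{(\Lambda-t)u,u}_B+\ip{dh,dh}_G.
\end{equation}
Diagonalize the two terms separately. The first has coefficients $\sigma_j(G)-t$, and the second has no negative coefficient.
\end{proof}

\section{Monotonicity and the case of equality}\label{sec-mono}
We begin with the main theorem. Write $\wt Q_t$ for the form of $(\wt G,\wt B)$. For $f\in\R^{V(G)}$, let $\wt f$ be the function on $\wt G$ that equals $f(x)$ on each tooth $\wt G_x$.

\begin{proof}[Proof of Theorem \ref{thm-main}]
Every edge outside $G$ lies in a tooth, where $\wt f$ is constant. So, for all $t\geq0$ and all $f$,
\begin{equation}\label{eq-key}
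\wt Q_t(\wt f)=\ip{df,df}_G-t\sum_{x\in V(G)}m(\wt B_x)f(x)^2\leq Q_t(f).
\end{equation}
As $f\mapsto\wt f$ is linear and injective, $\ind\wt Q_t\geq\ind Q_t$. By Lemma \ref{lem-index}, $\wt G$ therefore has at least $i$ eigenvalues below any $t>\sigma_i(G)$.
\end{proof}

\begin{rem}
The same proof compares any two weighted graphs with boundary $(\wt G,\wt B,\wt m,\wt w)$ and $(G,B,m,w)$, given a map $\pi:V(\wt G)\to V(G)$ with
$$\sum_{\pi(a)=x,\ \pi(b)=y}\wt w_{ab}\leq w_{xy}\quad(x\neq y),\qquad \wt m(\wt B\cap\pi^{-1}(x))\geq m_x\quad(x\in B),$$
where non-edges have weight zero. One takes $\wt f=f\circ\pi$. Sending the new vertices of a subdivided edge to one of its ends gives the edge-stretching theorem of \cite{AJLY}. The inclusion map of a subgraph gives \cite[Theorem 1.2]{YY2} for connected graphs. For Laplacian eigenvalues, comparisons through graph homomorphisms are developed in \cite{FLP}.
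\end{rem}

The remainder of the paper concerns rigidity only. Let $n=|B|$, and let $f_1,\cdots,f_n$ be eigenfunctions for $\sigma_1(G),\cdots,\sigma_n(G)$, orthonormal on $B$. Then \eqref{eq-split} reads
\begin{equation}\label{eq-diag}
Q_t(f)=\sum_{j=1}^n(\sigma_j(G)-t)\ip{f,f_j}_B^2+\ip{dh,dh}_G,
\end{equation}
where $h=f-\sum_j\ip{f,f_j}_Bf_j$. The last term is positive unless $h=0$. We use the same formula on $\wt G$.

\begin{proof}[Proof of Theorem \ref{thm-equality}]
Let $\wt G$ have $p$ eigenvalues less than $t$, and let $G$ have $q$ eigenvalues not exceeding $t$. The $k$ given indices satisfy $p<i\leq q$, so $q-p\geq k$. Consider those $f$ in the span of $f_1,\cdots,f_q$ for which $\wt f$ is orthogonal on $\wt B$ to the first $p$ eigenfunctions of $\wt G$. They form a space of dimension at least $k$. By \eqref{eq-diag} and \eqref{eq-key}, each of them satisfies
$$0\leq\wt Q_t(\wt f)\leq Q_t(f)\leq0.$$
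Hence, by \eqref{eq-diag} again, $f$ and $\wt f$ lie in the eigenspaces for $t$.

Suppose that $f(x)\neq0$. A vertex $y\in\wt B_x\setminus\{x\}$ would have all its neighbors in $\wt G_x$, giving $tf(x)=-\Delta\wt f(y)=0$. So $\wt B_x\subset\{x\}$. Equality in \eqref{eq-key} also gives $m(\wt B_x)=m(B\cap\{x\})$. Therefore $x\notin S$.
\end{proof}

For $z\in V(G)$, define
\begin{equation}\label{eq-lambda}
\lambda(z)=\inf\left\{\frac{\ip{d\varphi,d\varphi}_{\wt G_z}}{\ip{\varphi,\varphi}_{\wt B_z}}\ \bigg|\ \varphi\in\R^{V(\wt G_z)},\ \varphi(z)=0,\ \varphi|_{\wt B_z}\not\equiv0\right\},
\end{equation}
with $\inf\emptyset=+\infty$. In \cite{YY} this is $\lambda_1(\wt G_z,\wt B_z\setminus\{z\},\{z\})$. Thus $\lambda(z)\geq t$ means that $\wt Q_t\geq0$ on the functions supported in $V(\wt G_z)\setminus\{z\}$. The next lemma isolates a test function from \cite{YY}.

\begin{lem}\label{lem-tooth}
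Let $t>\lambda(z)$, and let $g\in\R^{V(G)}$ satisfy $g(z)=0$, $Q_t(g)\leq0$ and $\ip{\wt g,1}_{\wt B}\neq0$. Then some $v\in\R^{V(\wt G)}$, equal on $G$ to a multiple of $g$, has $\ip{v,1}_{\wt B}=0$ and $\wt Q_t(v)<0$. In particular, $\sigma_2(\wt G)<t$.
\end{lem}
\begin{proof}
Take $\varphi$ supported in $V(\wt G_z)\setminus\{z\}$ with $\wt Q_t(\varphi)<0$, and choose $c$ so that $v=\varphi+c\wt g$ has mean zero on $\wt B$. Since $\wt g$ vanishes on $\wt G_z$, we have $\wt Q_t(v)=\wt Q_t(\varphi)+c^2\wt Q_t(\wt g)$, which is negative by \eqref{eq-key}. The last assertion follows from \eqref{eq-diag}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-all}]
If equality holds for every $i$, then Theorem \ref{thm-equality} shows that every eigenfunction of $G$ with positive eigenvalue vanishes on $S$, which is (1). We may therefore assume (1), and we obtain the equivalence with (2) as in \cite{YY}.

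By (1), $B\subset\wt B$, and $\wt B\setminus B$ lies in the teeth over $Z$. So, for $j\geq2$ and any $v\in\R^{V(\wt G)}$, we have $\ip{\wt f_j,v}_{\wt B}=\ip{f_j,v}_B$ and
$$\ip{d\wt f_j,dv}_{\wt G}=\ip{df_j,dv}_G=\sigma_j(G)\ip{\wt f_j,v}_{\wt B}.$$
Thus $1,\wt f_2,\cdots,\wt f_n$ are orthogonal eigenfunctions of $\wt G$ with eigenvalues $\sigma_1(G),\cdots,\sigma_n(G)$. The functions orthogonal to them on $\wt B$ are precisely the $v$ in (2). By \eqref{eq-diag}, condition (2) says that the remaining eigenvalues of $\wt G$ are at least $\sigma_n(G)$. This is the same as equality in \eqref{eq-main} for every $i$. If $Z=\emptyset$, then (1) says that $\wt B=B$, and (2) follows because each such $v$ vanishes on $B$.

Now assume (1) and (2), and put
$$g=|f_2|-\sum_{j=2}^n\ip{|f_2|,f_j}_Bf_j.$$
This function vanishes on $Z$ and is a positive constant on $B$, so $\ip{\wt g,1}_{\wt B}>0$. With $s=\sigma_2(G)$ and $t=\sigma_n(G)$, we have
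$$Q_t(g)\leq Q_s(g)\leq Q_s(|f_2|)\leq Q_s(f_2)=0,$$
by $t\geq s$, by \eqref{eq-diag}, and by the triangle inequality on each edge, in that order. If $\lambda(z)<t$ for some $z\in Z$, Lemma \ref{lem-tooth} would give a function violating (2).
\end{proof}

\section{Equality for the first positive eigenvalue}\label{sec-first}
This section treats the single equality $\sigma_2(\wt G)=\sigma_2(G)$.

\begin{proof}[Proof of Theorem \ref{thm-first}]
Let $t=\sigma_2(G)$. Whenever $\sigma_i(G)=t$, Theorem \ref{thm-main} gives $t=\sigma_2(\wt G)\leq\sigma_i(\wt G)\leq t$. By Theorem \ref{thm-equality}, the whole eigenspace of $G$ for $t$ vanishes on $S$, that is, $S\subset Z_1$. If $\lambda(z)<t$ for some $z\in Z_1$, then Lemma \ref{lem-tooth} with $g=|f_2|$ gives $\sigma_2(\wt G)<t$, a contradiction.
\end{proof}

In the last proof, the doubling argument of \cite{HH,YY} is replaced by the observation that a form which is nonnegative on a hyperplane has index at most one.

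\begin{proof}[Proof of Theorem \ref{thm-wedge}]
Let $t$ be the minimum of $\ip{d\psi,d\psi}_\Gamma/\ip{\psi,\psi}_\Sigma$ over all $\psi$ with $\psi(z)=0$ and $\psi|_\Sigma\not\equiv0$. It is attained because the numerator is positive definite on $\{\psi(z)=0\}$. Taking the absolute value, we may choose a minimizer $\psi\geq0$. Let $\psi_1,\psi_2$ be its copies on two of the copies of $\Gamma$, extended by zero to $G$.

Summing over the copies of $\Gamma$ shows that $Q_t\geq0$ on the hyperplane $f(z)=0$. So $\sigma_2(G)\geq t$ by Lemma \ref{lem-index}. On the other hand, $Q_t(\psi_1-\psi_2)=0$, and $(\psi_1-\psi_2)|_B$ is nonzero with mean zero. By \eqref{eq-diag}, it follows that $\sigma_2(G)=t$.

If $\lambda(z)<t$, then Lemma \ref{lem-tooth} with $g=\psi_1$ gives $\sigma_2(\wt G)<t$. Suppose instead that $\lambda(z)\geq t$. Since $\wt B=B\sqcup\wt B_z$, every $v$ with $v(z)=0$ satisfies
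$$\wt Q_t(v)\geq Q_t(v|_{V(G)})+\ip{dv,dv}_{\wt G_z}-t\ip{v,v}_{\wt B_z}\geq0.$$
Hence $\ind\wt Q_t\leq1$, so $\sigma_2(\wt G)\geq t$, and Theorem \ref{thm-main} gives equality.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AJLY} J. Ai, Y. Ji, X. Lian, K. Yang, \emph{Effect of edge-stretching on Steklov eigenvalues and sharp Steklov eigenvalue bounds on leaf-boundary trees}. arXiv:2603.26251.
\bibitem{AM} W. Arendt, R. Mazzeo, \emph{Friedlander's eigenvalue inequalities and the Dirichlet-to-Neumann semigroup}. Commun. Pure Appl. Anal. 11 (2012), 2201--2212.
\bibitem{FLP} J. S. Fabila-Carrasco, F. Lled\'o, O. Post, \emph{Spectral preorder and perturbations of discrete weighted graphs}. Math. Ann. 382 (2022), 1775--1823.
\bibitem{Fr} L. Friedlander, \emph{Some inequalities between Dirichlet and Neumann eigenvalues}. Arch. Rational Mech. Anal. 116 (1991), 153--160.
\bibitem{HM} A. Hassannezhad, L. Miclo, \emph{Higher order Cheeger inequalities for Steklov eigenvalues}. Ann. Sci. \'Ec. Norm. Sup\'er. (4) 53 (2020), 43--88.
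\bibitem{Ha} E. V. Haynsworth, \emph{Determination of the inertia of a partitioned Hermitian matrix}. Linear Algebra Appl. 1 (1968), 73--81.
\bibitem{HH} Z. He, B. Hua, \emph{Steklov flows on trees and applications}. arXiv:2103.07696.
\bibitem{HHW} B. Hua, Y. Huang, Z. Wang, \emph{First eigenvalue estimates of Dirichlet-to-Neumann operators on graphs}. Calc. Var. Partial Differential Equations 56 (2017), Paper No. 178.
\bibitem{Li} J. C.-H. Lin, \emph{Congruent quotient matrix, nodal domain, and nodal count}. arXiv:2611.00789.
\bibitem{YY} C. Yu, Y. Yu, \emph{Monotonicity of Steklov eigenvalues on graphs and applications}. Calc. Var. Partial Differential Equations 63 (2024). Theorem numbers refer to arXiv:2112.12885.
\bibitem{YY2} C. Yu, Y. Yu, \emph{Minimal Steklov eigenvalues on combinatorial graphs}. arXiv:2202.06576.
\end{thebibliography}
\end{document}
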